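\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HM}{H_{\mathcal M}}
\newcommand{\HD}{H_{\mathcal D}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\begin{center}
{\Large\bf Periods of the Haar Form and a Question of Nori.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When the level sets of a Laurent polynomial in $n$ variables are compactified, the Haar form of the
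torus acquires new periods. Nori asked whether they are still rational multiples of $(2\pi i)^n.$
Doran and Kerr proved this for reflexive, regular, tempered polynomials if $n\le 3,$ and under
additional hypotheses if $n=4.$ We determine the exact range of their theorem. In the first part we
describe the periods of any regular polynomial and extend the theorem to $n=5.$ In the second part we
show that it fails for every $n\ge 6,$ and that the additional hypotheses cannot be dropped for
$n=4,5.$ For the mirror of a toric Fano manifold, Nori's question and its motivic version have a
positive answer if and only if all odd Chern classes of the manifold are divisible by the first one.
\end{abstract}

\section{Introduction.}

Let $T=(\CC^*)^n,$ $n\ge 2,$ and let
$$
\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}
$$
be the Haar form. The group $H_n(T)$ is generated by the compact torus, so every period of $\Omega$
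lies in $\Q(n):=(2\pi i)^n\Q.$

Let now $\phi$ be a Laurent polynomial whose Newton polytope $\Delta$ contains the origin in its
interior. By a theorem of J. Duistermaat and W. van der Kallen \cite{DvK}, $T$ is an open subset of a
smooth variety $Y$ on which $\phi$ becomes a proper map to $\CC$ and $\Omega$ stays holomorphic. The
variety $Y$ may carry more cycles than $T.$

The case $n=2$ shows what to expect. The terms of $\phi$ on an edge of $\Delta$ form a polynomial in
one variable. Suppose that its roots are simple. Each root adds a line to $T,$ and a small circle
around this line bounds a disc in $Y.$ Given two roots $\alpha$ and $\beta,$ one can drag the circle
from one line to the other and close the resulting tube by the two discs. The integral of $\Omega$
over this sphere is $\pm2\pi i\log(\alpha/\beta).$ So, rationality of the periods is an arithmetic
condition on $\phi.$

F. Rodriguez Villegas \cite{RV} called a polynomial in two variables {\it tempered} if all these
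roots are roots of unity. The roots are the residues of the symbol $\{x_1,x_2\}$ along the added
lines. For a tempered polynomial the symbol therefore extends to $Y$ modulo torsion, and this forces
the periods to be rational.

C. Doran and M. Kerr open their paper \cite{DK} with two questions in arbitrary dimension. They
attribute the first one to M. Nori. In the second one $\phi$ is defined over a number field $K.$

\smallskip

\noindent{\bf Question 1.} {\it Do all periods of $\Omega$ on $Y$ lie in $\Q(n)$?}

\smallskip

\noindent{\bf Question 2.} {\it Does the toric symbol $\xi=\{x_1,\dots,x_n\},$ or another element of
the motivic cohomology group $\HM^n(T,\Q(n))$ with the same de Rham class, extend to $Y$?}

\smallskip

A positive answer to Question 2 implies a positive answer to Question 1. Doran and Kerr define
tempered polynomials in more variables by a condition on the faces of $\Delta$ (see Definition
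\ref{def tempered}). They answer both questions positively for reflexive, regular, tempered
polynomials with $n\le 4.$ For $n=4$ they also assume that $K$ is totally real and that the curves in
the boundary stratification are rational over $K$ (\cite[Theorem 0.1]{DK}). The extended symbol is the
source of their applications to Mahler measures and local mirror symmetry. Further examples with $n=3$
were treated by G. da Silva \cite{dS}, and V. Golyshev, M. Kerr and T. Sasaki \cite{GKS} take the
existence of the extension as a hypothesis in their work on Ap\'ery numbers of Fano varieties. As far
as we know, it has remained open whether the theorem holds for $n\ge 5,$ and whether its additional
hypotheses are needed.

In this paper we settle both points.

\begin{enumerate}
\item The theorem extends to $n=5.$ For Question 1 the same hypotheses suffice. For Question 2 we also
ask the boundary surfaces to be rational (Theorem \ref{five}).
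\item For every $n\ge 6$ both questions can have a negative answer, even if $K=\Q$ and every face of
$\phi$ is the polynomial $1+x_1+\dots+x_e$ in suitable coordinates (Corollary \ref{six}).
\item Without the additional hypotheses both questions can have a negative answer for every $n\ge 4$
(Theorem \ref{Catalan}).
\end{enumerate}

The second statement comes from a formula for all periods. Let $X$ be a toric Fano manifold, let
$v_1,\dots,v_N$ be the primitive generators of the rays of its fan, and let $D_1,\dots,D_N$ be the
classes of the toric divisors. The mirror of $X$ is $\phi=x^{v_1}+\dots+x^{v_N}.$ It is reflexive,
regular and tempered. Using H. Iritani's computation of exponential integrals \cite{I}, we show in
Theorem \ref{formula} that the periods of $\Omega$ on $Y$ span the same $\Q$-vector space as the
numbers
$$
(2\pi i)^k\int\limits_X\alpha\cdot\prod_{j=1}^N\Gamma(1+D_j),\qquad
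\alpha\in H^{2k}(X,\Q),\quad c_1(X)\cdot\alpha=0.
$$
These integrals are known in another role, as the Ap\'ery limits of $X$ (see \cite{GGI}). We deduce
that each of the two questions has a positive answer if and only if all odd Chern classes of $X$ are
divisible by $c_1(X)$ in $H^*(X,\Q)$ (Theorem \ref{criterion}).

\begin{exam}\label{example zeta}
The mirror of $X=\PP^1\times\PP^2\times\PP^3$ is
$$
\phi=x_1+\frac1{x_1}+x_2+x_3+\frac1{x_2x_3}+x_4+x_5+x_6+\frac1{x_4x_5x_6}.
$$
Let $h_1,h_2,h_3$ be the hyperplane classes. Then $c_1=2h_1+3h_2+4h_3$ annihilates
$$
\alpha=\sum_{k=0}^3(-1)^k(2h_1+3h_2)^k(4h_3)^{3-k}.
$$
Modulo $c_1,$ the component of $\prod\Gamma(1+D_j)$ in $H^6(X)$ equals $-\frac43\zeta(3)h_3^3.$ Since
$\int_X\alpha h_3^3=-54,$ some rational cycle in $Y$ has the period $72(2\pi i)^3\zeta(3).$ This
number is purely imaginary, while $\Q(6)$ is real.
\end{exam}

\begin{exam}\label{example Catalan}
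The following polynomial in four variables is also reflexive, regular and tempered:
$$
\phi=x\Bigl(z+\frac1z\Bigr)+\frac1x+y(1-z)+\frac1y+w+\frac1w.
$$
Here one can perform the tube construction twice. We take two circles over each point of a square,
and let each circle shrink to a point over one pair of opposite sides. This gives a cycle
$S^2\times S^2$ with the period $\pm 8\pi^2iG,$ where $G=1-3^{-2}+5^{-2}-\dots$ is Catalan's constant.
\end{exam}

For an arbitrary regular polynomial, Theorem \ref{periods} expresses the periods through the monodromy
of $\phi$ at infinity. We turn this into a closed criterion only when $\Delta$ is the polytope of a
toric Fano manifold. Polynomials which are not regular are not considered.

\smallskip

\noindent{\bf Structure of the paper.} The first part deals with general regular polynomials. We
stratify $Y,$ find its cycles, and extend the symbol one stratum at a time when $n\le 5.$ The second
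part contains the formula for the periods and the counterexamples. Section \ref{review motivic}
collects the definitions and the facts about motivic cohomology that we need, and Section
\ref{review Fano} recalls Iritani's theorem.

\section{Cycles and residues for a regular Laurent polynomial.}

\subsection{Motivic Cohomology and Tempered Polynomials Reviewed.}\label{review motivic}

For a smooth variety $V$ over a number field $K\subset\CC$ we write $\HM^i(V,j)$ for
$\HM^i(V,\Q(j)).$ We use the following properties (see \cite{MVW} for the first two).

\begin{enumerate}
\item[{\bf M1.}] Units $f_1,\dots,f_j$ on $V$ define a symbol $\{f_1,\dots,f_j\}\in\HM^j(V,j).$ It is
the product of the classes $\{f_i\},$ it is multilinear and skew-symmetric, and $\{f,1-f\}=0.$ One has
$\HM^i(V\times\Aff^1,j)=\HM^i(V,j)$ and
$\HM^i(V\times\Gm,j)=\HM^i(V,j)\oplus\HM^{i-1}(V,j-1).$ Proper maps induce push-forwards. In
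particular, passing to a finite extension of $K$ is injective on cohomology.

\item[{\bf M2.}] A smooth closed subvariety $Z\subset V$ of codimension $p$ gives a long exact sequence
$$
\dots\to\HM^i(V,j)\to\HM^i(V\backslash Z,j)\stackrel{\Res}{\longrightarrow}
\HM^{i+1-2p}(Z,j-p)\to\HM^{i+1}(V,j)\to\dots,
$$
compatible with transversal pull-backs. If $Z$ is the divisor of a function $f$ and $\eta$ is a class
on $V,$ then $\Res(\eta\cdot\{f\})=\pm\eta|_Z.$

\item[{\bf M3.}] (Borel \cite{B}.) For $j\ge 1$ one has $\HM^i(K,j)=0$ unless $i=1.$ If $K$ is totally
real, then also $\HM^1(K,2)=0.$

\item[{\bf M4.}] (See \cite{J}.) There is a regulator map to the Deligne--Beilinson cohomology
$\HD^i(V_{\CC},\Q(j)).$ The latter has the same exact sequences, and the regulator respects them. It
maps further to $H^i(V(\CC),\Q(j))\cap F^j.$ The image of $\xi$ under the composition is $[\Omega].$

\item[{\bf M5.}] Suppose that the motive of $V$ is mixed Tate. Then a class in $F^nH^n_{dR}(V/K),$
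whose periods lie in $\Q(n)$ for every embedding $K\hookrightarrow\CC,$ comes from $\HM^n(V,n).$
Indeed, mixed Tate motives over $K$ carry a $t$-structure \cite{L} with no extensions of degree
$\ge 2,$ and the Hodge realization is fully faithful on its heart \cite[Proposition 2.14]{DG}.
\end{enumerate}

\noindent{\bf Notation.} Let $\sigma$ be a face of $\Delta$ of dimension $e.$ The integer vectors
parallel to $\sigma$ form the character lattice of an $e$-dimensional torus $T_\sigma.$ The sum of
the terms of $\phi$ lying on $\sigma,$ divided by one of its monomials, is a function $\phi_\sigma$ on
$T_\sigma.$ We denote its zero scheme by $Z_\sigma,$ and the toric symbol of $T_\sigma$ by
$\xi_\sigma.$ The latter is defined up to sign.

\begin{df}[\cite{DK}]\label{def tempered}
The polynomial $\phi$ is {\it reflexive} if the polar polytope of $\Delta$ has integer vertices. It is
{\it regular} if $Z_\sigma$ is smooth for every proper face $\sigma.$ A regular polynomial over $K$ is
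{\it tempered} if $\xi_\sigma$ vanishes in $\HM^e(Z_\sigma,e)$ for every proper face $\sigma$ of
dimension $e\ge 1.$
\end{df}

The next two lemmas help to check the last condition.

\begin{lem}\label{facets}
A regular polynomial is tempered as soon as $\xi_\sigma|_{Z_\sigma}=0$ for all facets $\sigma.$
\end{lem}

\begin{proof}
Let $\tau$ be a face of codimension one in a proper face $\sigma.$ In suitable coordinates
$\phi_\sigma$ is a polynomial in $x_1$ with constant term $\phi_\tau(x_2,\dots,x_e).$ Its zero scheme
in $\Aff^1\times\Gm^{e-1}$ is smooth and meets $\{x_1=0\}$ transversally along $Z_\tau.$ The residue
of $\xi_\sigma|_{Z_\sigma}$ along $Z_\tau$ is $\pm\xi_\tau|_{Z_\tau}.$ So, the vanishing passes from
$\sigma$ to $\tau.$
\end{proof}

\begin{lem}\label{pyramid}
Let $g$ be a non-zero Laurent polynomial in $x_1,\dots,x_e,$ all of whose non-zero coefficients are
roots of unity. Suppose that its zero scheme $Z\subset\Gm^e$ is smooth and that
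$\{x_1,\dots,x_e\}|_Z=0.$ Then $\{x_1,\dots,x_{e+1}\}$ vanishes on the hypersurface $g+x_{e+1}=0$ in
$\Gm^{e+1}.$
\end{lem}

\begin{proof}
The hypersurface is isomorphic to $\Gm^e\backslash Z,$ and the symbol becomes $\{x_1,\dots,x_e,g\}.$
Its residue along $Z$ is zero, so it extends to $\Gm^e.$ By {\bf M1} and {\bf M3}, it then equals
$\{x_1,\dots,x_e,c\}$ for some $c\in K^*\otimes\Q.$ Pass to the field $K((x_1))\dots((x_e))$ and take
$e$ successive residues of both expressions. We find that $c$ is the leading coefficient of $g$ in
the lexicographic order. Thus $c$ is trivial in $K^*\otimes\Q.$
\end{proof}

\subsection{The completion and its strata.}

From now on $\phi$ is regular.

\begin{df}
A {\it completion} of $\phi$ is a smooth variety containing $T$ as a dense open subset, on which
$\phi$ extends to a proper map to $\Aff^1.$
\end{df}

Let us build a convenient completion. Choose a smooth projective toric variety $P$ whose fan refines
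the normal fan of $\Delta.$ The polytope defines a line bundle on $P,$ and the polynomials $\phi$ and
$1$ define sections $s$ and $s_0$ of it. Since the origin is interior to $\Delta,$ the section $s_0$
vanishes on all of $P\backslash T.$ Put
$$
Y:=\{s=\lambda s_0\}\subset P\times\Aff^1,
$$
where $\lambda$ is the coordinate on $\Aff^1.$ The part of $Y$ over $T$ is the graph of $\phi,$ and
$\lambda$ is a proper extension of $\phi.$ We denote this extension by $\phi$ as well.

A non-zero cone $c$ of the fan determines an orbit $O_c\subset P$ and a proper face $\sigma.$ The zero
scheme of $s$ on $O_c$ is
\begin{equation}\label{stratum}
Z_c\cong Z_\sigma\times\Gm^{\,n-\dim c-\dim\sigma}.
\end{equation}
It is empty if $\sigma$ is a vertex. So, $Y$ is the union of $T$ and the strata $Z_c\times\Aff^1$ of
codimension $\dim c.$

\begin{lem}\label{model}
The variety $Y$ is a completion of $\phi,$ the complement $Y\backslash T$ is a divisor with normal
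crossings, and $\Omega$ is holomorphic on $Y.$
\end{lem}

\begin{proof}
Let $p=\dim c.$ Near a point of $Z_c,$ let $y_1,\dots,y_p$ be equations of the toric divisors, and
trivialize the line bundle so that $s_0=y^m=y_1^{m_1}\cdots y_p^{m_p}.$ All $m_i$ are positive. Since
$Z_c$ is smooth, there are local coordinates $(y,s,z)$ on $P.$ Then $Y$ is given by $s=\lambda y^m,$
so $(y,\lambda,z)$ are local coordinates on $Y.$ Up to a unit, $\Omega$ equals
$$
\frac{dy_1\wedge\dots\wedge dy_p}{y_1\cdots y_p}\wedge ds\wedge dz=
y^m\,\frac{dy_1\wedge\dots\wedge dy_p}{y_1\cdots y_p}\wedge d\lambda\wedge dz,
$$
which is holomorphic.
\end{proof}

\noindent{\bf Notation.} We denote by $\Per(\phi)\subset\CC$ the set of integrals of $\Omega$ over the
classes in $H_n(Y,\Q).$

\begin{lem}\label{birational}
Let $W$ be a smooth variety birational to $T$ on which $\phi$ is a regular function. Then $\Omega$ is
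holomorphic on $W,$ and its periods on $W$ belong to $\Per(\phi).$ The answers to Questions 1 and 2 do
not depend on the completion.
\end{lem}

\begin{proof}
The closure of the graph of the birational map from $W$ to $Y$ lies in $W\times_{\Aff^1}Y,$ so it is
proper over $W.$ Resolving its singularities, we get a smooth variety $W'$ with a proper birational
map $f:W'\to W$ and a map $g:W'\to Y.$ The form $g^*\Omega$ is holomorphic, and $f$ is an isomorphism
outside a subset of codimension two in $W.$ Hence $\Omega$ is holomorphic on $W.$ As $f$ is a proper
map of degree one between oriented manifolds, $f_*$ is surjective on homology. A class $f_*\gamma$ has
the same period as $g_*\gamma.$

If $W$ is another completion, the argument applies in both directions, so $W$ and $Y$ have the same
periods. In this case one can take $f$ and $g$ to be isomorphisms over $T.$ Then $f_*g^*$ and $g_*f^*$
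preserve the restriction of a motivic class to $T.$
\end{proof}

\noindent{\bf Remark.} By \cite{D}, $F^nH^n$ of a smooth $n$-dimensional variety is the space of
$n$-forms with logarithmic poles at infinity. Hence $[\Omega]$ is the only class in $F^nH^n(Y)$ which
can restrict to $[\Omega]$ on $T.$ By {\bf M4}, we get $\Per(\phi)=\Q(n)$ whenever Question 2 has a
positive answer, and also whenever the regulator of $\xi$ extends to $\HD^n(Y_{\CC},\Q(n)).$

\subsection{Closed cycles and the monodromy at infinity.}

In this section homology has rational coefficients. Let $Y_\lambda$ and $T_\lambda$ be the fibers of
$\phi$ in $Y$ and in $T.$ On each stratum $Z_c\times\Aff^1$ the map $\phi$ is a projection. Therefore,
the pair $(Y,T)$ is a locally trivial fibration outside the finite set of critical values of
$\phi|_T.$

\begin{lem}\label{excision}
Let $\lambda$ be a non-critical value. Then $H_*(T,T_\lambda)\to H_*(Y,Y_\lambda)$ is an isomorphism.
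If $\phi$ and $\lambda$ are defined over $K,$ then $\xi$ extends to $Y$ if and only if
$\xi|_{T_\lambda}$ extends to $Y_\lambda.$
\end{lem}

\begin{proof}
The fiber $Y_\lambda$ meets the stratum $Z_c\times\Aff^1$ transversally along $Z_c\times\{\lambda\}.$
Add the strata to $T$ and to $T_\lambda$ in the order of increasing codimension. By the Thom
isomorphism, the relative homology at each step is the shifted homology of the added strata, and it is
the same for $Y$ and for $Y_\lambda.$ By the five lemma, $H_*(Y_\lambda,T_\lambda)\to H_*(Y,T)$ is an
isomorphism. This is equivalent to the first statement.

In the same way, {\bf M1} and {\bf M2} show that the motivic cohomology of $Y$ with supports in
$Y\backslash T$ restricts isomorphically to that of $Y_\lambda$ with supports in
$Y_\lambda\backslash T_\lambda.$ The two obstructions to extending the symbol correspond under this
isomorphism.
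\end{proof}

Fix a real number $\lambda$ larger than the absolute values of all critical values, and put
$$
H(\phi):=H_n(T,T_\lambda)=H_n(Y,Y_\lambda).
$$
A relative cycle $\gamma$ can be transported along any path of non-critical values: one adds to
$\gamma$ the tube swept out by $\partial\gamma.$ Let $\mu:H(\phi)\to H(\phi)$ be the transport along
the circle of radius $\lambda$ centered at zero.

\begin{lem}\label{invariants}
The image of $H_n(Y)$ in $H(\phi)$ is equal to $\ker(\mu-1).$
\end{lem}

\begin{proof}
A cycle without boundary is not changed by any transport. For the converse we begin with an argument
which is standard for polynomial maps (compare \cite{NN}).

Join $\lambda$ to small discs around the critical values by simple paths meeting only at $\lambda.$
Let $B_1,\dots,B_r$ be the unions of the discs with their paths. Since $Y$ retracts onto the preimage
of $\bigcup B_i,$ we have
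$$
H(\phi)=H_1\oplus\dots\oplus H_r,\qquad H_i:=H_n(\phi^{-1}(B_i),Y_\lambda).
$$
Let $g_i$ be the transport along the loop in $B_i$ around the $i$th critical value. The corresponding
tube lies over $B_i,$ so the image of $g_i-1$ is contained in $H_i.$ With a suitable numbering,
$\mu=g_1\cdots g_r.$ Thus
$$
(\mu-1)\gamma=\sum_{i=1}^r(g_i-1)g_{i+1}\cdots g_r\gamma.
$$
Suppose that $\mu\gamma=\gamma.$ The terms on the right lie in different summands, so each of them is
zero. By descending induction, $g_i\gamma=\gamma$ for all $i.$ Hence
$\partial\gamma\in H_{n-1}(Y_\lambda)$ is invariant under the whole monodromy group.

Now we use two theorems of Deligne \cite[4.1.1 and 4.2.6]{D}: every invariant class in
$H^{n-1}(Y_\lambda)$ extends to a smooth compactification of $Y,$ and the monodromy representation is
semisimple. Since $\partial\gamma$ bounds in $Y,$ the first theorem shows that it is orthogonal to all
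invariant cohomology classes. By the second, the pairing between invariant homology and invariant
cohomology is perfect. So, $\partial\gamma=0,$ and $\gamma$ comes from $H_n(Y).$
\end{proof}

Let $\gamma\in H(\phi)$ and $\varepsilon>0.$ Transport $\gamma$ along the ray $[\lambda,+\infty),$ and
let $E_\gamma(\varepsilon)$ be the integral of $e^{-\varepsilon\phi}\Omega$ over the resulting
unbounded chain. If $\gamma_\nu$ is the relative cycle obtained at the point $\nu$ of the ray, then
$$
E_\gamma(\varepsilon)=\int\limits_\gamma e^{-\varepsilon\phi}\Omega+
\int\limits_\lambda^{\infty}e^{-\varepsilon\nu}
\Bigl(\frac{d}{d\nu}\int\limits_{\gamma_\nu}\Omega\Bigr)d\nu.
$$
The expression in parentheses is a period of the form $\Omega/d\phi$ on $Y_\nu.$ It grows at most
polynomially by the regularity of the Gauss--Manin connection, so the integral converges. A
holomorphic $n$-form on $Y$ is closed and restricts to zero on the fibers. Therefore,
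$E_\gamma(\varepsilon)$ can be computed with any representative of $\gamma,$ in $T$ or in $Y.$ For a
closed representative in $Y$ the second term vanishes, and the first one tends to the period of
$\Omega$ as $\varepsilon\to0.$ Together with Lemma \ref{invariants}, this gives a description of the
periods in which only the torus appears:

\begin{te}\label{periods}
Let $\phi$ be a regular Laurent polynomial. For every $\gamma\in\ker(\mu-1)$ the limit of
$E_\gamma(\varepsilon)$ as $\varepsilon\to0$ exists, and $\Per(\phi)$ is the set of these limits.
\end{te}

\subsection{Residues of the symbol in dimensions up to five.}

We now try to extend $\xi$ across the strata by means of {\bf M2}, as Doran and Kerr do for $n\le4.$

\begin{te}\label{five}
Let $n\le5,$ and let $\phi$ be a regular tempered polynomial over $K.$ If $n\ge4,$ assume that $K$ is
totally real, that the edge polynomials split over $K,$ and that the curves $Z_\sigma,$
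$\dim\sigma=2,$ are rational over $K.$ Then $\Per(\phi)=\Q(n).$

Moreover, $\xi$ extends to $\HM^n(Y,n)$ if $n\le4,$ or if $n=5$ and the surfaces $Z_\sigma,$
$\dim\sigma=3,$ are rational over $\overline K.$
\end{te}

\begin{proof}
Suppose that $\xi$ has been extended across the strata of codimension less than $p.$ The obstruction
to the next step is a residue in
\begin{equation}\label{obstruction}
\bigoplus_{\dim c=p}\HM^{n+1-2p}(Z_c,n-p),\qquad \dim Z_c=n-1-p.
\end{equation}
For $p=1$ the residue along $Z_c\times\Aff^1$ is, up to sign, the restriction of the toric symbol of
$O_c.$ By (\ref{stratum}), it is a multiple of $\xi_\sigma|_{Z_\sigma}=0.$ Let $p\ge2.$

If $\dim Z_c=0,$ the group in (\ref{obstruction}) is $\HM^i(Z_c,1)$ with $i\le0,$ which vanishes.

If $\dim Z_c=1,$ then $n\ge4,$ and the group is $\HM^i(Z_c,2)$ with $i\le1.$ By the hypotheses and
(\ref{stratum}), every component of $Z_c$ is an open subset of $\Aff^1_K.$ By {\bf M2} and {\bf M3},
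removing closed points from $\Aff^1_K$ does not change this group. So, each component contributes
$\HM^i(K,2)=0.$

This proves the theorem for $n\le4.$ The only remaining case is $n=5,$ $p=2,$ where the group is
$\HM^2(S,3)$ for a component $S$ of the surface $Z_c.$ The closure $\overline S$ of $S$ in $P$ is
smooth, and it is obtained by adding curves and points of the kind just considered. The residues of a
class in $\HM^2(S,3)$ lie in the groups $\HM^1(\,\cdot\,,2)$ of these curves and
$\HM^{-1}(\,\cdot\,,1)$ of these points, which are zero. Hence the map
$$
\HM^2(\overline S,3)\to\HM^2(S,3)
$$
is surjective.

Suppose that $S$ is rational over $\overline K.$ This is automatic if $\dim\sigma\le2.$ Then over a
finite extension $K'$ the motive of $\overline S$ is a sum of Tate motives, and
$\HM^2(\overline S_{K'},3)$ is a sum of copies of $\HM^2(K',3),$ $\HM^0(K',2)$ and $\HM^{-2}(K',1).$
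All of them vanish by {\bf M3}. This proves the statement about $\xi.$

In general, we still have $H^1(\overline S(\CC),\Q)=0.$ Indeed, for $\dim\sigma=3$ the Lefschetz
theorem of \cite{DKh} gives $H^1(Z_\sigma)=H^1(T_\sigma),$ which has no part of weight one.
Consequently,
$$
\HD^2(\overline S_{\CC},\Q(3))=H^1(\overline S(\CC),\CC/\Q(3))=0.
$$
So, the regulator kills the obstruction for $p=2,$ and the regulator of $\xi$ extends across the
strata of codimension two. The further obstructions lie in $\HD^0(\,\cdot\,,\Q(2))$ of curves and
$\HD^{-2}(\,\cdot\,,\Q(1))$ of points, which vanish. It remains to apply the remark after Lemma
\ref{birational}.
\end{proof}

\noindent{\bf Remark.} For $n=6$ and $p=3$ the group (\ref{obstruction}) contains copies of
$\HM^1(\Q,3)=K_5(\Q)\otimes\Q.$ This group is not zero, so no choice of the field removes it. Example
\ref{example zeta} shows that its regulator $\zeta(3)$ does appear among the periods.

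\section{Application to Nori's Question.}

\subsection{Toric Fano Manifolds and the Gamma Class Reviewed.}\label{review Fano}

\begin{df}
A lattice polytope $\Delta$ with the origin in its interior is a {\it smooth Fano polytope} if the
vertices of each facet form a basis of $\Z^n.$
\end{df}

Such a polytope is reflexive, and its only lattice points are the origin and the vertices
$v_1,\dots,v_N.$ The cones over its faces form the fan of a toric Fano manifold $X.$ The ring
$H^*(X,\Q)$ is generated by the classes $D_1,\dots,D_N$ of the toric divisors, and the linear
relations between them are $\sum_j\langle u,v_j\rangle D_j=0.$ The total Chern class is
$\prod(1+D_j).$ Put $p_k:=\sum_jD_j^k,$ so that $p_1=c_1.$ The {\it Gamma class} of $X$ is
\begin{equation}\label{Gamma}
\widehat\Gamma:=\prod_{j=1}^N\Gamma(1+D_j)=
\exp\Bigl(\Gamma'(1)c_1+\sum_{k\ge2}(-1)^k\frac{\zeta(k)}{k}\,p_k\Bigr).
\end{equation}

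The constant term of a polynomial has no influence on its completion. So, we may write a polynomial
with Newton polytope $\Delta$ as
$$
\phi_t=\sum_{j=1}^Ne^{t_j}x^{v_j},\qquad t\in\CC^N.
$$
Each $Z_\sigma$ is given by a linear equation $a_0+a_1x_1+\dots+a_ex_e=0$ with non-zero coefficients.
Hence $\phi_t$ is regular. If all $e^{t_j}$ are roots of unity, then $\phi_t$ is tempered, by Lemma
\ref{pyramid} and induction on $e.$

\noindent{\bf Notation.} Put $tD:=\sum t_jD_j$ and
$$
I(t):=\sum_de^{tD\cdot d}\prod_{j=1}^N
\frac{\prod_{k\le0}(D_j-k)}{\prod_{k\le D_j\cdot d}(D_j-k)},
$$
where $d$ runs over the effective classes in $H_2(X,\Z),$ $k$ runs over integers, and the common
factors are cancelled. This is Givental's hypergeometric series \cite{Gi}. The term with $d=0$ equals
$1.$ Since $X$ is Fano, $c_1\cdot d\ge1$ for all other terms, and the series converges for all $t.$

\begin{te}[Iritani {\cite[Sections 3 and 4, in particular Theorem 4.14]{I}}]\label{Iritani}
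The spaces $H(\phi_t)$ form a local system of rank $\dim H^*(X,\Q)$ over the torus of coefficients
$(e^{t_1},\dots,e^{t_N}).$ The integral of $e^{-\phi_t}\Omega$ over a flat section is holomorphic in
$t.$ For real $t$ one has
\begin{equation}\label{positive}
\int\limits_{\R_{>0}^n}e^{-\phi_t}\Omega=\int\limits_Xe^{-tD}\,I(t)\,\widehat\Gamma.
\end{equation}
\end{te}

\noindent{\bf Remark.} In \cite{I} the space $H(\phi_t)$ appears as the homology of $T$ relative to
$\{\mathrm{Re}\,\phi_t\gg0\},$ which retracts onto a fiber. For $X=\PP^m$ the left side of
(\ref{positive}) is a function of $q=e^{t_1+\dots+t_{m+1}}$ with the Mellin transform
$\Gamma(s)^{m+1},$ and the right side is the sum of the residues of $\Gamma(s)^{m+1}q^{-s}.$ Example
\ref{example zeta} uses (\ref{positive}) only for a product of such integrals.

\subsection{Periods via the Gamma class.}

Consider the $\Q$-algebra
$$
\mathcal A:=\bigoplus_k(2\pi i)^kH^{2k}(X,\Q)\subset H^*(X,\CC).
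$$
The following lemma is Iritani's identification of $H(\phi_t)$ with the rational $K$-group of $X.$ We
derive it from Theorem \ref{Iritani} in the form that we need.

\begin{lem}\label{thimbles}
There is an isomorphism $A\mapsto\gamma_A$ from $\mathcal A$ to $H(\phi_t)$ under which $\mu$ becomes
the multiplication by $e^{\pm2\pi ic_1},$ and such that, as $\varepsilon\to0,$
\begin{equation}\label{asymptotics}
E_{\gamma_A}(\varepsilon)=\int\limits_X\varepsilon^{-c_1}e^{-tD}\,\widehat\Gamma\,A
+O(\varepsilon|\log\varepsilon|^n).
\end{equation}
\end{lem}

\begin{proof}
Continue the class of $\R^n_{>0}$ to a flat section $\gamma(t)$ over $\CC^N.$ For $k\in\Z^N$ put
$\gamma_k(t):=\gamma(t+2\pi ik)\in H(\phi_t).$ By analytic continuation of (\ref{positive}), the
integral of $e^{-\phi_t}\Omega$ over a rational combination $\sum m_k\gamma_k(t)$ equals
$$
F_A(t):=\int\limits_Xe^{-tD}\,I(t)\,\widehat\Gamma\,A,\qquad A=\sum m_ke^{-2\pi ikD}.
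$$
Since the divisors generate the cohomology, every element of $\mathcal A$ has this form.

Multiplying $\phi_t$ by $\varepsilon$ adds $\log\varepsilon$ to each $t_j.$ This multiplies $e^{-tD}$
by $\varepsilon^{-c_1}$ and the $d$th term of $I(t)$ by $\varepsilon^{c_1\cdot d}.$ So, $F_A$ turns
into the right side of (\ref{asymptotics}).

Suppose that $\sum m_k\gamma_k=0.$ Then $F_A$ vanishes identically. The main term in
(\ref{asymptotics}) is a polynomial in $\log\varepsilon$ which tends to zero, so it vanishes too. Thus
$\int_Xe^{-tD}\widehat\Gamma A=0$ for all $t,$ and $A=0$ by Poincar\'e duality. We obtain a
well-defined surjection from the span of the $\gamma_k$ onto $\mathcal A.$ As
$\dim H(\phi_t)=\dim\mathcal A,$ this span is all of $H(\phi_t),$ and the surjection is an
isomorphism.

Finally, up to inversion, $\mu$ is the monodromy along the loop $e^{i\theta}\phi_t,$
$0\le\theta\le2\pi.$ This loop sends $\gamma_k$ to $\gamma_{k+(1,\dots,1)},$ so it multiplies $A$ by
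$e^{-2\pi ic_1}.$
\end{proof}

The class $e^{\pm2\pi ic_1}-1$ is the product of $c_1$ and a unit. Hence $\gamma_A$ is invariant under
$\mu$ exactly when $c_1A=0.$ In that case the factor $\varepsilon^{-c_1}$ drops out of
(\ref{asymptotics}), and Theorem \ref{periods} yields the formula for the periods:

\begin{te}\label{formula}
Let $\Delta$ be a smooth Fano polytope. Then, for every $t\in\CC^N,$
$$
\Per(\phi_t)=\Bigl\{\int\limits_Xe^{-tD}\,\widehat\Gamma\,A\ :\ A\in\mathcal A,\ c_1A=0\Bigr\}.
$$
\end{te}

We can now answer both questions for these polytopes.

\begin{te}\label{criterion}
Let $\Delta$ be a smooth Fano polytope. Question 1 has a positive answer for $\phi_t$ if and only if
the following two conditions hold:
\begin{enumerate}
\item after rescaling the variables and multiplying $\phi_t$ by a constant, all its coefficients are
roots of unity;
\item all odd Chern classes of $X$ belong to the ideal $c_1\cdot H^*(X,\Q).$
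\end{enumerate}
If the coefficients are roots of unity, then Question 2 has a positive answer if and only if the
second condition holds.
\end{te}

\begin{proof}
Let $R=\bigoplus R^k$ be the ring $H^*(X,\Q)/(c_1),$ where $R^k$ is the image of $H^{2k}.$ Let
$R':=\bigoplus(2\pi i)^kR^k\subset R\otimes\CC.$ By Poincar\'e duality, the classes in
$H^{2n-2k}(X,\Q)$ annihilated by $c_1$ form the dual space of $R^k.$ So, Theorem \ref{formula} says
that $\Per(\phi_t)=\Q(n)$ if and only if the image of $e^{-tD}\widehat\Gamma$ lies in $R'.$

Since $R'$ is a $\Q$-algebra, a unipotent element lies in $R'$ if and only if its logarithm does. By
(\ref{Gamma}), this amounts to the following conditions in $R\otimes\CC:$
$$
tD\in2\pi iR^1,\qquad \zeta(k)p_k\in(2\pi i)^kR^k\quad(k\ge2).
$$

The kernel of the map $\CC^N\to R^1\otimes\CC,$ $t\mapsto tD,$ is spanned by the vectors
$(\langle u,v_j\rangle)_j$ and $(1,\dots,1).$ They correspond to rescaling the variables and to
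multiplying $\phi_t$ by a constant. So, the condition on $tD$ is the first condition of the theorem.

For even $k$ the number $\zeta(k)/(2\pi i)^k$ is rational, and the condition on $p_k$ always holds.
For odd $k\ge3$ this number is purely imaginary and non-zero, so the condition means that $p_k=0$ in
$R.$ The logarithm of the total Chern class is $\sum(-1)^{k-1}p_k/k.$ Therefore, all odd $p_k$ vanish
in $R$ if and only if all odd Chern classes do. This proves the statement about Question 1.

Let now the coefficients be roots of unity, and let $K$ be a number field containing them. The second
condition is necessary for Question 2, because it is necessary for Question 1. Suppose that it holds.
Then the periods of $\Omega$ lie in $\Q(n)$ for every embedding of $K.$ The form $\Omega$ has
logarithmic poles on any normal crossing compactification of $T,$ so its class lies in
$F^nH^n_{dR}(Y/K).$ By (\ref{stratum}), each stratum of $Y$ is the complement of a hyperplane
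arrangement defined over $K.$ Hence the motive of $Y$ is mixed Tate, and {\bf M5} provides the required
class.
\end{proof}

\noindent{\bf Remark.} For $n\le5$ the second condition follows from the hard Lefschetz theorem for
$c_1,$ in agreement with Theorem \ref{five}.

\begin{cor}\label{six}
For every $n\ge6,$ the mirror $\phi=\sum x^{v_j}$ of $\PP^1\times\PP^2\times\PP^{n-3}$ is a reflexive,
regular, tempered polynomial over $\Q,$ all of whose varieties $Z_\sigma$ are rational over $\Q,$ and
$$
\Per(\phi)=\Q\,(2\pi i)^n\oplus\Q\,(2\pi i)^{n-3}\zeta(3).
$$
Both questions have a negative answer for $\phi.$ Moreover, for any algebraic non-critical value
$\lambda$ the toric symbol has zero residues along all divisors of $Y_\lambda,$ but it does not extend
to $\HM^n(Y_\lambda,n).$
\end{cor}

\begin{proof}
In $R$ we have $h_3=-(2h_1+3h_2)/(n-2).$ Since $n-2\ge4,$ the relation $h_3^{n-2}=0$ follows from
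$h_1^2=h_2^3=0.$ Thus $R=\Q[h_1,h_2]/(h_1^2,h_2^3).$ This ring vanishes in degrees above three, and
$$
p_3=(n-2)h_3^3=-\frac{54}{(n-2)^2}\,h_1h_2^2\ne0.
$$
The image of $\widehat\Gamma$ in $R\otimes\CC$ is $1+\zeta(2)p_2/2-\zeta(3)p_3/3,$ so Theorem
\ref{formula} gives the periods. The residues along divisors vanish because $\phi$ is tempered, and
the last statement follows from Lemma \ref{excision}.
\end{proof}

\subsection{Dimensions four and five.}

It remains to justify Example \ref{example Catalan}. All its facets are covered by the following
lemma.

\begin{lem}\label{three terms}
Let $p(u)$ and $q(u)$ be coprime polynomials, each of which is a product, possibly empty, of distinct
factors $1-u/\omega$ with $\omega$ a root of unity. Let $g=1+u_1p(u)+u_2q(u).$ Then $g$ and its
truncations to all faces have smooth zero schemes in $\Gm^3,$ and $\{u,u_1,u_2\}$ vanishes on
$Z=\{g=0\}.$
\end{lem}

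\begin{proof}
A truncation is a sum of some of the three terms, in which $p$ or $q$ may be replaced by a monomial.
Applying $u_1\partial/\partial u_1$ and $u_2\partial/\partial u_2,$ we see that at a singular point
each term of this sum must vanish. Since $p$ and $q$ are coprime, there can be only one term. Its zero
scheme is smooth, because the roots are simple.

Let $K$ contain the roots, and let $Z^\circ\subset Z$ be given by $p(u)q(u)\ne0.$ On $Z^\circ$ we have
$\{u,1-u/\omega\}=\{u/\omega,1-u/\omega\}=0,$ so $\{u,p(u)\}=\{u,q(u)\}=0.$ Put $f=-u_1p(u).$ Then
$1-f=-u_2q(u),$ and therefore
$$
\{u,u_1,u_2\}=\{u,f,1-f\}=0\quad\mbox{on }Z^\circ.
$$
The complement $Z\backslash Z^\circ$ is a disjoint union of reduced divisors $\{u=\omega\},$ each
isomorphic to $\Gm.$ Any class $\kappa\in\HM^1(\Gm,2)=\HM^1(K,2)$ on such a divisor is the residue of
$\pm\kappa\cdot\{u-\omega\}\in\HM^2(Z^\circ,3).$ By {\bf M2}, the restriction
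$\HM^3(Z,3)\to\HM^3(Z^\circ,3)$ is injective.
\end{proof}

\begin{te}\label{Catalan}
For every $n\ge4$ the polynomial
$$
\phi=x\Bigl(z+\frac1z\Bigr)+\frac1x+y(1-z)+\frac1y+w+\frac1w+
\sum_{j=5}^n\Bigl(x_j+\frac1{x_j}\Bigr)
$$
is reflexive, regular and tempered, and $\Per(\phi)$ contains $(2\pi i)^{n-2}iG.$ Both questions have a
negative answer for $\phi.$
\end{te}

\begin{proof}
Let first $n=4.$ In the coordinates $(a,b,c,d)$ dual to the exponents of $x,y,z,w,$ the polar polytope
is
$$
-1\le a\le1-|c|,\qquad -1\le b\le1-\max(c,0),\qquad -1\le d\le1.
$$
Its vertices have $d=\pm1,$ and their first three coordinates are listed in the table below. They are
integers, so $\phi$ is reflexive. Each facet polynomial is the sum of $w^{\pm1}$ and the polynomial in
the second column. Since $d=\pm1,$ forgetting the exponent of $w$ identifies the lattice of the facet
with $\Z^3.$ The third column gives a basis of this lattice in which the facet polynomial becomes
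$1+u_1p(u)+u_2q(u).$
$$
\begin{array}{l|l|l|l}
(a,b,c) & \mbox{terms without }w & u,\ u_1,\ u_2 & p,\ q\\ \hline
(1,1,0) & x(z+1/z)+y(1-z) & z,\ x/z,\ y & 1+u^2,\ 1-u\\
(1,-1,0) & x(z+1/z)+1/y & z,\ x/z,\ 1/y & 1+u^2,\ 1\\
(-1,1,0) & 1/x+y(1-z) & z,\ 1/x,\ y & 1,\ 1-u\\
(-1,-1,2) & xz+1/x-yz+1/y & y/x,\ xz,\ 1/y & 1-u,\ 1+u\\
(-1,\pm1,-2) & x/z+1/x+y^{\pm1} & x^2/z,\ 1/x,\ y^{\pm1} & 1+u,\ 1
\end{array}
$$
By Lemmas \ref{three terms} and \ref{facets}, $\phi$ is regular and tempered.

To construct the cycle, put $v=-1/(yw)$ and
$$
U_1=x\Bigl(z+\frac1z\Bigr),\quad V_1=\frac1x,\quad U_2=y(1-z-v),\quad
V_2=\frac1y\Bigl(1-\frac1v\Bigr).
$$
These functions, together with $z$ and $v,$ define a birational map from $T$ to the variety
$W\subset\CC^4\times(\CC^*)^2$ given by the equations
$$
U_1V_1=f_1:=z+\frac1z,\qquad U_2V_2=f_2:=(1-z-v)\Bigl(1-\frac1v\Bigr).
$$
In the torus with coordinates $z,v$ the curves $v=1$ and $v=1-z$ are disjoint, and both are
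transversal to the curves $z=\pm i.$ Hence $W$ is smooth. The function $\phi=U_1+V_1+U_2+V_2$ is
regular on $W,$ so Lemma \ref{birational} applies. On $W$ we have
$$
\Omega=\pm\frac{dU_1}{U_1}\wedge\frac{dU_2}{U_2}\wedge\frac{dv}{v}\wedge\frac{dz}{z}.
$$

Let $z$ run from $-i$ to $i$ along the left half of the unit circle, and let $v=(1-z)^r,$
$0\le r\le1,$ with the principal branch of the power. This is a square in the $(z,v)$-torus. On it,
$f_1$ vanishes exactly along the sides $z=\pm i,$ and $f_2$ vanishes exactly along the sides $r=0,1.$
Over each point of the square take the points
$$
U_j=|f_j|^{1/2}e^{i\theta_j},\qquad V_j=f_j|f_j|^{-1/2}e^{-i\theta_j},\qquad j=1,2,
$$
where $U_j=V_j=0$ if $f_j=0.$ The $j$th circle collapses over the two sides on which $f_j$ vanishes,
so we get a map $S^2\times S^2\to W.$ Integrating over $\theta_1,$ $\theta_2$ and $r,$ we find the
period
$$
\pm(2\pi i)^2\int\limits_{-i}^{i}\log(1-z)\frac{dz}{z}=
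\mp(2\pi i)^2\bigl(\mathrm{Li}_2(i)-\mathrm{Li}_2(-i)\bigr)=\mp(2\pi i)^2\,2iG.
$$

For $n>4$ we use induction. Adding $x_n+1/x_n$ replaces the Newton polytope by a bipyramid, and
multiplies the polar polytope by $[-1,1].$ The new faces of positive dimension are pyramids over the
old proper faces $\sigma,$ with equations of the form $\phi_\sigma+x'=0,$ where $x'$ is a new
coordinate. So, the polynomial stays reflexive and regular. It stays tempered by Lemmas \ref{pyramid}
and \ref{facets}. Replacing $W$ by $W\times\CC^*$ and multiplying the cycle by a circle multiplies the
period by $2\pi i.$

Finally, $G>0,$ so the ratio of $(2\pi i)^{n-2}iG$ to $(2\pi i)^n$ is not real.
\end{proof}

\noindent{\bf Remark.} For $n=4$ and $n=5$ this polynomial satisfies all hypotheses of Theorem
\ref{five} with $K=\Q,$ except that the edge polynomial $1+z^2$ does not split. The boundary curves
lying over its roots are rational only over $\Q(i),$ and $\HM^1(\Q(i),2)\ne0.$

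\end{document}
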